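\documentclass[11pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\Hn}{\mathbb H^n}
\newcommand{\Lap}{\Delta_{\mathbb H^n}}
\newcommand{\dH}{d_{\mathbb H^n}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{The Sharp Vanishing Order of the Potential at Blow Up Points of Critical Sub-Elliptic Equations on the Heisenberg Group}
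\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the critical sub-elliptic equation with a smooth nonnegative potential on the Heisenberg group $\Hn$, and determine in every dimension the least order to which the potential must vanish at a blow-up point. This order is $2n$ for $n\le6$, it is $8$ for $n=7,8$, and it is $4$ for $n\ge9$. Each value is attained by a fixed smooth potential. For $n\le 6$ the vanishing condition characterizes the blow-up points, a $\sup\times\inf$ inequality holds, and the entire solutions are locally uniformly bounded unless the potential is identically zero. All three statements fail for every $n\ge7$.
\end{abstract}

\section{Introduction}

Denote by $\Lap$ the sub-Laplacian of the Heisenberg group $\Hn$, by $Q=2n+2$ its homogeneous dimension, and by $D_r$ the Kor\'anyi ball of radius $r$. This paper concerns a priori bounds for $C^2$ solutions of
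\begin{equation}\label{eq}
-\Lap u=au+u^p,\qquad u\ge0,\qquad p=\frac{Q+2}{Q-2}=1+\frac2n,
\end{equation}
where the potential $a$ is smooth and nonnegative. We call $\bar\xi$ a \emph{blow-up point of $a$} if there are solutions $u_i$ of \eqref{eq} in a fixed neighborhood of $\bar\xi$ and points $\xi_i\to\bar\xi$ with $u_i(\xi_i)\to\infty$. We ask how flat $a$ must be at such a point.

The model for this question is Schoen's program \cite{Schoen} for the Yamabe equation, in which the Weyl tensor is expected to vanish to high order wherever solutions blow up. After the work of Li--Zhu \cite{LiZhu}, Druet \cite{Druet}, Li--Zhang \cite{LiZhang} and Marques \cite{Marques1}, the expected vanishing was proved up to dimension $24$ by Khuri--Marques--Schoen \cite{KMS}. From dimension $25$ on there are counterexamples to compactness, due to Brendle \cite{B} and Brendle--Marques \cite{BM}, and to Weyl vanishing, due to Marques \cite{Marques2}. The exact vanishing order in all dimensions was recently found by Gong--Li--Matos \cite{GLM}. For related results on CR manifolds, see \cite{APH,QTW}.

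For equations with a non-geometric potential, only two orders have been reached. Niu--Peng--Xiong \cite{NPX} and Niu--Tang--Zhou \cite{NTZ} proved compactness for fractional and higher order equations in Euclidean space when the zeros of $a$ are non-degenerate. The vanishing of higher derivatives is left open in \cite{NTZ}. On $\Hn$, Qiang--Tang--Zhang--Zhou \cite{QTZZ} proved that solutions of \eqref{eq} are locally bounded if $a>0$, or if $n\ge2$ and $\Lap a>0$ on $\{a=0\}$. To our knowledge this is the best result available for \eqref{eq}.

Let $\ord_\eta a\in\{0,1,\dots,\infty\}$ be the least length $|I|$ of a horizontal derivative with $Z^Ia(\eta)\ne0$. For $a\ge0$ it is even or infinite. The theorem of \cite{QTZZ} excludes blow-up at points of order $0$ and, for $n\geq 2$, of order $2$. The analogue of Schoen's conjecture would exclude all orders up to $Q-4=2n-2$. We show that this analogue is true exactly when $n\le6$, and we find what replaces it for $n\geq 7$. Put
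\[
\kappa=\kappa(n)=\begin{cases}2n-2&\text{if }1\le n\le6,\\ 6&\text{if }n=7,8,\\ 2&\text{if }n\ge9.\end{cases}
\]

\begin{theorem}\label{thm1}
Let $d$ be an even integer with $0\le d\le\kappa(n)$. Suppose that $a\ge0$ is smooth in $D_3$, that $\|a\|_{C^{d+1}(D_3)}\le A_0$, and that
\[
\sum_{|I|\le d}|Z^Ia|\ge\gamma_0>0\quad\text{in }D_2 .
\]
Then every solution of \eqref{eq} in $D_3$ satisfies
\[
\|u\|_{\Gamma^{2,\alpha}(D_1)}\le C(n,\alpha,A_0,\gamma_0),\qquad 0<\alpha<1 .
\]
In particular, $\ord_{\bar\xi}a\ge\kappa(n)+2$ at every blow-up point $\bar\xi$ of a smooth potential $a\ge0$.
\end{theorem}

The cases $d=0$ and $d=2$ correspond to the theorem of \cite{QTZZ}. The second result shows that $\kappa(n)$ cannot be increased in any dimension.

\begin{theorem}\label{thm2}
$(i)$ Let $n\ge1$. If $a\ge0$ is smooth near $\bar\xi$ and $\ord_{\bar\xi}a\ge2n$, then $\bar\xi$ is a blow-up point of $a$.

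$(ii)$ Let $n\ge7$. There is a nonnegative $a\in C_c^\infty(\Hn)$, whose Taylor series at $0$ is a positive multiple of $|z|^{\kappa(n)+2}$, such that \eqref{eq} has a sequence of positive solutions on all of $\Hn$ blowing up at $0$. For the same $a$ there are solutions $\tilde u_j$ in $D_3$ with $\sup_{D_1}\tilde u_j\cdot\inf_{D_2}\tilde u_j\to\infty$.
\end{theorem}

\begin{corollary}
Let $n\le6$ and let $a\ge0$ be smooth. Then $\bar\xi$ is a blow-up point of $a$ if and only if $\ord_{\bar\xi}a\ge Q-2$.
\end{corollary}

In these dimensions there are also estimates that need no non-degeneracy of $a$. By Theorem \ref{thm2}$(ii)$, both parts of the next theorem are false for $n\ge7$.

\begin{theorem}\label{thm3}
Let $n\le6$ and let $a\ge0$ be smooth.

$(i)$ If $\|a\|_{C^{2n-1}(D_3)}\le A_0$, every solution of \eqref{eq} in $D_3$ satisfies
\[
\sup_{D_1}u\cdot\inf_{D_2}u\le C(n,A_0).
\]

$(ii)$ If $a$ is defined on $\Hn$ and $a\not\equiv0$, the solutions of \eqref{eq} on $\Hn$ are uniformly bounded on each compact set.
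\end{theorem}

Finally, the full range of orders up to $Q-4$ is recovered in every dimension under a condition on the leading Taylor term.

\begin{theorem}\label{thm4}
Let $a\ge0$ be smooth near $\bar\xi$ with $\ord_{\bar\xi}a\le Q-4$, and let $P$ be the first nonzero homogeneous term of its Taylor series at $\bar\xi$. Suppose that $\ord_\eta P\le\kappa(n)$ for all $\eta\ne0$, as is the case when $P>0$ away from $0$. Then $\bar\xi$ is not a blow-up point of $a$.
\end{theorem}

Neither bound in Theorem \ref{thm4} can be raised, by Theorem \ref{thm2}. For $n\ge7$ we do not describe the blow-up points of every given potential. No description by the Taylor series at the point exists (Remark \ref{rem:jet}), and we leave the real-analytic case open.

Like \cite{QTZZ}, we rely on the classification of positive entire solutions of $-\Lap u=u^p$, recalled in Theorem \ref{class}. The comparison of signs in a Pohozaev identity goes back to Schoen and Li--Zhu \cite{Schoen,LiZhu}, and the reduction to an algebraic inequality for Taylor coefficients is in the spirit of \cite{KMS}. Two observations replace the refined expansions of \cite{NPX,NTZ,QTZZ}. First, the rescaled potentials converge to a \emph{nonnegative} polynomial, so it is enough to know the sign of one linear functional on the cone of such polynomials. This is a moment problem, and its solution is $\kappa(n)$. Second, near a bubble of almost maximal height, any other bubble has a tail at least comparable to its own and is detected by the Pohozaev identity. We therefore need no theory of isolated simple blow-up points. The radius used in this step is a variant of Druet's radius of influence \cite{Druet}.

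The examples are built by Lyapunov--Schmidt reduction, as in Malchiodi--Uguzzoni \cite{MU}. Gluing infinitely many rescaled polynomials into one smooth coefficient is an idea of Brendle \cite{B}. The arrangement we use, with lower order terms placed along an axis on which the leading term is constant, also appears in \cite{GLM}.

Section \ref{s2} fixes notation and lists the results we quote. Section \ref{s3} contains the Pohozaev identity and the moment problem. The blow-up analysis occupies Section \ref{s4}, and the examples are constructed in Section \ref{s5}. The theorems are deduced in Section \ref{s6}.

\section{Preliminaries}\label{s2}

We write $\xi=(z,t)\in\mathbb C^n\times\mathbb R$ with $z=x+iy$, and use the conventions of \cite{QTZZ}:
\[
(\hat z,\hat t)\circ(z,t)=\big(\hat z+z,\ \hat t+t+2(x\cdot\hat y-y\cdot\hat x)\big),\qquad \delta_r\xi=(rz,r^2t),
\]
\[
X_j=\partial_{x_j}+2y_j\partial_t,\qquad Y_j=\partial_{y_j}-2x_j\partial_t,\qquad \Lap=\sum_j(X_j^2+Y_j^2)=\operatorname{div}(A\nabla\,\cdot\,).
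\]
The symbol $Z^I$ stands for a product of $|I|$ of the fields $X_j,Y_j$, and $\nabla_{\Hn}$ is the horizontal gradient. We set $\|\xi\|=(|z|^4+t^2)^{1/4}$, $\jx=1+\|\xi\|$ and $\dH(\xi,\eta)=\|\eta^{-1}\circ\xi\|$. This is a distance, with balls $D_r(\eta)$. The dilations are generated by $\cX=x\cdot\partial_x+y\cdot\partial_y+2t\partial_t$, and $\operatorname{div}\cX=Q$. The spaces $C^k$ are Euclidean and $\Gamma^{k,\alpha}$ are the Folland--Stein spaces. Equation \eqref{eq} keeps its form under
\[
u\mapsto r^nu(\eta\circ\delta_r\,\cdot),\qquad a\mapsto r^2a(\eta\circ\delta_r\,\cdot).
\]

We use freely the weak and strong maximum principles \cite{Bony}, the Harnack inequality for $-\Lap u=Vu$ with $V$ bounded \cite{CGL}, and the interior $L^q$ and Schauder estimates \cite{FS}. In particular, a solution of \eqref{eq} on a ball is zero or positive. Since $[X_j,Y_j]=-4\partial_t$, a bound in $\Gamma^{2,\alpha}$ gives local precompactness in $C^1$.

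Let $\Gamma=c_n\|\xi\|^{-2n}$ be the fundamental solution of $-\Lap$, and put $\cG f(\xi)=\int\Gamma(\zeta^{-1}\circ\xi)f(\zeta)\,\mathrm d\zeta$. The usual splitting of the integral gives
\begin{equation}\label{pot}
\cG\big(\langle\cdot\rangle^{-\beta-2}\big)(\xi)\le C\jx^{-\min(\beta,2n)}\qquad(\beta>0,\ \beta\ne2n).
\end{equation}

Degrees of polynomials on $\Hn$ are homogeneous degrees, so $t$ has degree $2$. We write $|P|$ for the sum of the absolute values of the coefficients of $P$. Let $a^{(k)}_\eta$ be the part of degree $k$ of the Taylor series of $\xi\mapsto a(\eta\circ\xi)$ at $0$. By left invariance and homogeneity, $|a_\eta^{(k)}|$ is comparable to $\sum_{|I|=k}|Z^Ia(\eta)|$. Left translations are affine, so the Euclidean Taylor formula gives, for $\eta$ in a compact set and small $\xi$,
\begin{equation}\label{taylor}
a(\eta\circ\xi)=\sum_{k\le d}a_\eta^{(k)}(\xi)+\mathcal R(\xi),\qquad |\mathcal R|+|\cX\mathcal R|\le C\|a\|_{C^{d+1}}\|\xi\|^{d+1}.
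\end{equation}
If $a\ge0$, the first nonzero term $a_\eta^{(k)}$ is nonnegative. Then $k$ is even, because a homogeneous polynomial of odd degree is odd in $z$.

The Jerison--Lee function \cite{JL}
\[
U(z,t)=(2n)^n\big((1+|z|^2)^2+t^2\big)^{-n/2}
\]
solves $-\Lap U=U^p$ and is comparable to $\jx^{-2n}$.

\begin{theorem}[\cite{CLMR} for $n=1$, \cite{Li} for $n\ge2$]\label{class}
Every positive solution of $-\Lap W=W^p$ on $\Hn$ has the form $W(\xi)=\lambda^{-n}U(\delta_{1/\lambda}(\zeta^{-1}\circ\xi))$ for some $\lambda>0$ and $\zeta\in\Hn$.
\end{theorem}

An independent proof for $n\geq2$ is due to Li--Liu--Ma; see \cite{QTZZ,QTW}. Each such $W$ equals $\cG(W^p)$, so $W/\Gamma\to c_W:=\int W^p$ at infinity.

For $1\le j\le n$ define
\[
\psi_0=nU+\cX U,\quad \psi_j=(\partial_{x_j}-2y_j\partial_t)U,\quad \psi_{n+j}=(\partial_{y_j}+2x_j\partial_t)U,\quad \psi_{2n+1}=\partial_tU,
\]
and set $e_0=0$, $e_1=\dots=e_{2n}=1$, $e_{2n+1}=2$. Then $|\psi_k|\le C\jx^{-2n-e_k}$, and at infinity $\psi_k$ has a nonzero leading term homogeneous of degree $-2n-e_k$. By symmetry, the $\psi_k$ are mutually orthogonal for any weight that depends only on $|z|$ and $|t|$.

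\begin{theorem}[\cite{MU}]\label{nondeg}
The solutions of $-\Lap\phi=pU^{p-1}\phi$ with $\phi\in L^{p+1}(\Hn)$ and $\nabla_{\Hn}\phi\in L^2(\Hn)$ are the linear combinations of $\psi_0,\dots,\psi_{2n+1}$.
\end{theorem}

\section{Pohozaev identity and nonnegative polynomials}\label{s3}

With $\nu$ the Euclidean outer normal, let
\[
\cB(r,u)=\int_{\partial D_r}\Big((\cX u+nu)A\nabla u-\tfrac12|\nabla_{\Hn}u|^2\cX\Big)\cdot\nu\,\mathrm dS .
\]
The field in the integrand has divergence $(\cX u+nu)\Lap u$, because $[X_j,\cX]=X_j$ and $[Y_j,\cX]=Y_j$. Since $p+1=Q/n$, a solution of \eqref{eq} satisfies the Pohozaev identity (see \cite{GL,QTZZ})
\begin{equation}\label{poho}
\int_{D_r}\big(a+\tfrac12\cX a\big)u^2=\cB(r,u)+\int_{\partial D_r}\Big(\frac{au^2}2+\frac{u^{p+1}}{p+1}\Big)\cX\cdot\nu\,\mathrm dS .
\end{equation}
Note that $\cX\cdot\nu\ge0$, that $\int_{\partial D_r}\cX\cdot\nu=Q|D_r|$, and that $\cB(r,u)=r^{2n}\cB(1,u\circ\delta_r)$.

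\begin{lemma}\label{mass}
Let $v=c\Gamma+h$, where $h\circ\delta_r\to h(0)$ in $C^1$ near $\partial D_1$ as $r\to0$. Then $\cB(r,v)\to-nc\,h(0)$. If $\Lap h=0$ in $D_1$, then $\cB(r,v)=-nc\,h(0)$ for all $r<1$.
\end{lemma}

\begin{proof}
If $\Lap v=0$ in a punctured ball, $\cB(r,v)$ does not depend on $r$. As $\cB(r,\Gamma)=r^{-2n}\cB(1,\Gamma)$, we get $\cB(1,\Gamma)=0$. The flux of $A\nabla\Gamma$ is $-1$. Expanding the quadratic form $\cB$ therefore gives
\[
\cB(r,v)=r^{2n}\cB\big(1,\ cr^{-2n}\Gamma+h(0)+o(1)\big)=-nc\,h(0)+o(1).
\]
Both assertions follow.
\end{proof}

For a polynomial $P$ of degree less than $2n-2$ and $W$ as in Theorem \ref{class}, the integral
\[
\cL_W(P)=\int_{\Hn}\big(P+\tfrac12\cX P\big)W^2
\]
converges. We write $\cL=\cL_U$. The next proposition is the source of the number $\kappa(n)$.

\begin{proposition}\label{poly}
$(i)$ If $P\not\equiv0$ is a nonnegative polynomial with $\deg P\le\kappa(n)$ and $\deg P<2n-2$, then $\cL(P)>0$.

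$(ii)$ If $n\ge7$, there is a monic polynomial $\Pi\ge0$ on $\mathbb R$, of degree $(\kappa(n)+2)/2$, with $\cL(\Pi(|z|^2))<0$.
\end{proposition}

\begin{proof}
Put $s=|z|^2$ and $L=\cL/\cL(1)$. Integrating in $t$ and then in $s$, we find for $j+2l\le n-2$, with $B$ the Beta function,
\begin{equation}\label{mom}
L(s^jt^{2l})=(1+j+2l)\,\frac{B(l+\frac12,n-l-\frac12)\,B(n+j,n-1-j-2l)}{B(\frac12,n-\frac12)\,B(n,n-1)}>0 .
\end{equation}
Thus $h_j=L(s^j)$ satisfies
\[
h_0=1,\qquad \frac{h_{j+1}}{h_j}=\frac{(j+2)(n+j)}{(j+1)(n-2-j)} .
\]
It follows that $h_0h_2-h_1^2$ has the sign of $-(n^2-9n+6)$ for $n\ge4$, and that $h_1h_3-h_2^2$ has the sign of $-(n^2-19n+12)$ for $n\ge5$.

$(i)$ Averaging $P$ over unitary rotations of $z$ and over $t\mapsto-t$ does not change $\cL(P)$. So we may assume that $P$ is a nonzero polynomial in $s$ and $t^2$, nonnegative for $s\ge0$. Its ordinary degree $m$ in $(s,t)$ is at most $\min(\kappa/2,n-2)$.

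If $m\le1$, then $P$ has nonnegative coefficients, so $L(P)>0$. This settles $n\le3$ and $n\ge9$.

Let $4\le n\le8$ and $m\le3$. Then $P=P_1(s)+P_2(s)t^2$ with $\deg P_2\le1$. Taking $t=0$ and $t\to\infty$ shows that $P_1,P_2\ge0$ on $[0,\infty)$. Hence $P_2$ has nonnegative coefficients, and $P_1$ is a sum of terms $q^2$ and $sq^2$ of degree at most $m$, with $\deg q\le1$. Here $h_0h_2>h_1^2$, and $h_1h_3>h_2^2$ if $n\ge5$. So $L$ is positive on each nonzero term, and $L(P)>0$.

There remains $n=6$, $m=4$. Write $\tau=t^2$. By \eqref{mom},
\[
\begin{array}{c|ccccccccc}
&1&s&s^2&s^3&s^4&\tau&s\tau&s^2\tau&\tau^2\\ \hline
L&1&3&21/2&56&630&5/2&10&175/2&50
\end{array}
\]
Regard $P$ as a function of $(s,\tau)$, with top part $\alpha_1s^4+\alpha_2s^2\tau+\alpha_3\tau^2\not\equiv0$. One checks on the nine monomials that
\[
L(P)=\tfrac{27}{140}P\big(\tfrac73,0\big)+\tfrac{35}{44}P\big(3,\tfrac{20}7\big)+\tfrac9{770}P\big(14,\tfrac{175}9\big)+\tfrac{665}6\alpha_1+\tfrac{45}2\alpha_2+\tfrac{4925}{126}\alpha_3 .
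\]
The top part is nonnegative for $s,\tau\ge0$. So $\alpha_1$, $\alpha_3$ and $\alpha_1+\alpha_2+\alpha_3$ are nonnegative, and they are not all zero. Since $665/6$ and $4925/126$ both exceed $45/2$, we get $L(P)>0$.

$(ii)$ For $n\ge9$ take $\Pi=(s-h_1)^2$. Then $L(\Pi)=h_2-h_1^2<0$. For $n=7,8$ take
\[
\Pi=(s^2-18s+42)^2=s^4-36s^3+408s^2-1512s+1764 .
\]
For $n=7$ we have $(h_1,\dots,h_4)=(\frac{14}5,\frac{42}5,\frac{168}5,210)$ and $L(\Pi)=-42$. For $n=8$ we have $(h_1,\dots,h_4)=(\frac83,\frac{36}5,24,110)$ and $L(\Pi)=-\frac{422}5$.
\end{proof}

\section{Analysis of Blow Up Points}\label{s4}

In this section $\Omega$ is a ball, $k_*=2n-2$, and $d$ is an even integer with $0\le d\le k_*$. The potentials $a_i\ge0$ are smooth and bounded in $C^{d+1}(\Omega)$, and $u_i>0$ solves \eqref{eq} in $\Omega$ with $a=a_i$. We assume one of the following.
\begin{itemize}
\item[(H1)] $d\le\kappa$, and $\sum_{k\le d}|(a_i)^{(k)}_\eta|\ge c>0$ for all $\eta\in\Omega$.
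\item[(H2)] $a_i=a$ is as in Theorem \ref{thm4}, $d=\ord_{\bar\xi}a>\kappa$, and $\Omega$ is a sufficiently small ball centered at $\bar\xi$.
\item[(H3)] $n\le6$ and $d=k_*$.
\end{itemize}
In case (H2), $a^r:=r^{-d}a(\bar\xi\circ\delta_r\cdot)\to P$ in $C^\infty_{\rm loc}$ as $r\to0$. For $\eta=\bar\xi\circ\delta_r\theta$ with $\|\theta\|=1$ we have $a_\eta^{(k)}=r^{d-k}(a^r)_\theta^{(k)}$. By compactness of the unit sphere we may take $\Omega$ so small that, for $\eta\in\Omega$ and $r=\dH(\eta,\bar\xi)>0$,
\begin{equation}\label{H2}
|a_\eta^{(d)}|\ge c,\qquad\sum_{k\le\kappa}r^{k-d}|a_\eta^{(k)}|\ge c,\qquad |a_\eta^{(k)}|\le Cr^{d-k}\quad(k\le d).
\end{equation}

\begin{definition}
A sequence $(\eta_i,\eps_i)$ is a \emph{bubble} with profile $W$ if $\eta_i$ converges to a point of $\Omega$, $\eps_i\to0$, and $\eps_i^nu_i(\eta_i\circ\delta_{\eps_i}\cdot)$ converges locally uniformly to a function $W$ as in Theorem \ref{class}. We then put
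\[
\Lambda_i(\xi)=\eps_i^{-n}W\big(\delta_{1/\eps_i}(\eta_i^{-1}\circ\xi)\big).
\]
Under \textup{(H1)} or \textup{(H3)}, the bubble is \emph{normalized} if $W=U$. Under \textup{(H2)}, it is normalized if either $\eta_i=\bar\xi$ for all $i$, or $W=U$ and $\dH(\eta_i,\bar\xi)/\eps_i\to\infty$.
\end{definition}

Along a subsequence, any bubble can be normalized by moving $\eta_i$ a distance $O(\eps_i)$ and multiplying $\eps_i$ by a constant.

\begin{lemma}\label{select}
The following hold along a subsequence, for points $\zeta_i,\xi_i$ in a compact subset of $\Omega$.

$(i)$ If $u_i\le Cu_i(\zeta_i)$ in $D_{s_i}(\zeta_i)\subset\Omega$ and $s_i^nu_i(\zeta_i)\to\infty$, then $(\zeta_i,u_i(\zeta_i)^{-1/n})$ is a bubble.

$(ii)$ If $r_i\to0$ and $r_i^nu_i(\xi_i)\to\infty$, there is a bubble $(\zeta_i,\eps_i')$ with $\zeta_i\in D_{r_i}(\xi_i)$ and $\eps_i'=u_i(\zeta_i)^{-1/n}=o(r_i)$.
\end{lemma}

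\begin{proof}
In $(i)$ the rescaled functions equal $1$ at the origin and are bounded on balls that exhaust $\Hn$, and the rescaled potentials tend to $0$. Interior estimates and Theorem \ref{class} give the claim. For $(ii)$, let $\zeta_i$ maximize $(r_i-\dH(\cdot,\xi_i))^nu_i$ on $\overline{D_{r_i}(\xi_i)}$, and apply $(i)$ with $s_i=\frac12(r_i-\dH(\zeta_i,\xi_i))$ and $C=2^n$.
\end{proof}

When we study a single bubble, we translate so that $\eta_i=0$. We fix $r_0\in(0,1)$ such that $\overline{D_{2r_0}}$ lies in the domain of $u_i$ for large $i$. The function $\Lambda_i$ is comparable to $\eps_i^n(\eps_i+\|\xi\|)^{-2n}$. Comparing the superharmonic function $u_i$ with $c\eps_i^n(\|\xi\|^{-2n}-(2r_0)^{-2n})$ in $D_{2r_0}\setminus D_{\eps_i}$, we obtain
\begin{equation}\label{lower}
u_i\ge c\Lambda_i\quad\text{in }D_{r_0}.
\end{equation}
Define
\[
I_i(\rho)=\int_{D_\rho}\big(a_i+\tfrac12\cX a_i\big)u_i^2 .
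\]

\begin{lemma}\label{sign}
Consider a normalized bubble and radii $\rho_i\le r_0$ with $\rho_i/\eps_i\to\infty$ and $u_i\le2\Lambda_i$ in $D_{\rho_i}$. Then
\[
I_i(\rho_i)\ge-C\eps_i^{2n}\rho_i .
\]
Under \textup{(H1)} or \textup{(H2)} we have, moreover, $\eps_i^{-2n}I_i(\rho_i)\to+\infty$.
\end{lemma}

\begin{proof}
We omit the index $i$. Let $P_k$ be the Taylor terms of $a_i$ at the center for $k\le d$, and put $P_k=0$ for $k>d$. With $\ell=\log(\rho/\eps)\to\infty$, set
\[
N=\sum_{k<k_*}\eps^k|P_k|+\eps^{k_*}\ell\,|P_{k_*}|,\qquad
E=\begin{cases}\eps^{d+1}&\text{if }d<k_*,\\ \eps^{k_*}\rho&\text{if }d=k_*.\end{cases}
\]
The integral $\int_{D_\rho}\|\xi\|^k\Lambda^2$ is $O(\eps^{k+2})$ for $k<k_*$, it is $O(\eps^{2n}\ell)$ for $k=k_*$, and it is $O(\eps^{2n}\rho)$ for $k=k_*+1$. If $d<k_*$, then $d+1<k_*$ by parity. So \eqref{taylor} gives
\begin{equation}\label{Iexp}
I=\sum_{k\le d}\Big(1+\frac k2\Big)\int_{D_\rho}P_ku^2+O(\eps^2E),\qquad |I|\le C\eps^2(N+E).
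\end{equation}
We claim that
\begin{equation}\label{claim}
\liminf\frac{I}{\eps^2N}>0\quad\text{along any subsequence on which }N/E\to\infty .
\end{equation}
This implies the lemma. Under (H1) or (H2) we have $\sum_{k\le d}|P_k|\ge c$, so $N/E\to\infty$ and $N/\eps^{k_*}\to\infty$. Under (H3), if $I/(\eps^{2n}\rho)\to-\infty$ along a subsequence, then $N/E\to\infty$ by \eqref{Iexp}, which contradicts \eqref{claim}.

To prove \eqref{claim}, pass to a further subsequence such that
\[
N^{-1}\sum_{k<k_*}\eps^kP_k\to P_\infty,\qquad N^{-1}\eps^{k_*}\ell\,P_{k_*}\to P_*,\qquad |P_\infty|+|P_*|=1 .
\]
Since $\eps^{d+1}\le E=o(N)$ and $\ell\to\infty$, we have $N^{-1}a_i(\delta_\eps\xi)\to P_\infty(\xi)$. Hence $P_\infty\ge0$. If $d=k_*$, let $\sigma=\sqrt{\eps\rho}=\eps e^{\ell/2}$. For fixed $\xi$,
\[
\frac\ell N\Big(\frac\eps\sigma\Big)^{k_*}a_i(\delta_\sigma\xi)=\frac{\eps^{k_*}\ell}NP_{k_*}(\xi)+O\Big(\ell e^{-\ell/2}\Big(1+\frac EN\Big)\Big)\longrightarrow P_*(\xi).
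\]
Hence $P_*\ge0$ as well.

By dominated convergence, the terms with $k<k_*$ in \eqref{Iexp}, divided by $\eps^2N$, converge to $\cL_W(P_\infty)$. The term with $k=k_*$, divided by $\eps^2N$, equals
\[
\frac n{\eps^{2n}\ell}\int_{D_\rho}\big(P_*+o(1)\|\xi\|^{k_*}\big)u^2 .
\]
By \eqref{lower}, its lower limit is at least $c\int_{D_2\setminus D_1}P_*\|\xi\|^{-4n}$, which is positive unless $P_*=0$. It remains to show that $\cL_W(P_\infty)>0$ if $P_\infty\ne0$.

Under (H1) or (H3) we have $W=U$ and $\deg P_\infty\le d\le\kappa$, so Proposition \ref{poly}$(i)$ applies. Under (H2), suppose first that the bubble is centered at $\bar\xi$. Then $P_\infty$ is homogeneous of degree $d$, and $\cL_W(P_\infty)=(1+\frac d2)\int P_\infty W^2>0$. Otherwise $W=U$, and the distance $r$ from the center to $\bar\xi$ satisfies $r/\eps\to\infty$. By \eqref{H2},
\[
N\ge cr^d(\eps/r)^\kappa,\qquad \eps^k|P_k|\le Cr^d(\eps/r)^k=o(N)\quad(k>\kappa).
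\]
So $\deg P_\infty\le\kappa$, and Proposition \ref{poly}$(i)$ applies again.
\end{proof}

\begin{proposition}\label{highest}
Consider a normalized bubble such that $u_i\le C\eps_i^{-n}$ in $D_{s_i}(\eta_i)\subset\Omega$, where $s_i/\eps_i\to\infty$. Then there is $c>0$ such that $u_i\le2\Lambda_i$ in $D_{cs_i}(\eta_i)$ for large $i$.
\end{proposition}

\begin{proof}
Take $\eta_i=0$, and let $\rho_i\le s_i$ be the largest radius such that $u_i\le2\Lambda_i$ in $D_{\rho_i}$. Then $\rho_i/\eps_i\to\infty$. Suppose that $\rho_i/s_i\to0$ along a subsequence. Then $\rho_i\to0$, and
\begin{equation}\label{touch}
u_i=2\Lambda_i\quad\text{at some point of }\partial D_{\rho_i}.
\end{equation}
Put $v_i=\rho_i^{2n}\eps_i^{-n}u_i\circ\delta_{\rho_i}$. It satisfies
\[
-\Lap v_i=f_i:=\rho_i^2(a_i\circ\delta_{\rho_i})v_i+(\eps_i/\rho_i)^2v_i^p .
\]
The same rescaling of $\Lambda_i$ converges to $c_W\Gamma$ locally uniformly away from $0$. In $D_1$ we have $v_i\le C\Gamma$. By dominated convergence at the scale $\eps_i$, the measures $f_i\,\mathrm d\xi$ converge in $D_1$ to the point mass $c_W$ at the origin. Along a subsequence, therefore,
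\[
v_i\to c_W\Gamma+h\quad\text{in }L^1(D_1)\text{ and in }C^1_{\rm loc}(D_1\setminus\{0\}),\qquad \Lap h=0\text{ in }D_1 .
\]

\emph{Step 1: $h(0)\le0$.} Apply \eqref{poho} to $u_i$ on $D_{\rho_i/2}$ and multiply by $(\rho_i/\eps_i)^{2n}$. The last integral in \eqref{poho} contributes $O(\rho_i^2+\eps_i^2/\rho_i^2)$. By Lemmas \ref{mass} and \ref{sign},
\[
-nc_Wh(0)=\lim\cB(\tfrac12,v_i)=\lim(\rho_i/\eps_i)^{2n}I_i(\rho_i/2)\ge0 .
\]

\emph{Step 2: $h\equiv0$ and}
\begin{equation}\label{nomass}
\int_{D_{3\rho_i}\setminus D_{\rho_i/2}}u_i^p=o(\eps_i^n).
\end{equation}
The maximum principle in $D_{r_0/\rho_i}$ gives $v_i\ge\cG(f_i\one_{D_3})-C\rho_i^{2n}\int_{D_3}f_i$. The kernel of $\cG$ is bounded below on $D_3\times D_3$. Hence $v_i\ge(1-o(1))\,\cG(f_i\one_{D_3})$ in $D_3$. Splitting $D_3$ into $D_{1/2}$ and its complement and passing to the limit, we get
\[
h\ge c\,\limsup\int_{D_3\setminus D_{1/2}}f_i\ge0\quad\text{in }D_1 .
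\]
By Step 1 and the strong maximum principle, $h\equiv0$ and the upper limit is zero. After rescaling, this implies \eqref{nomass}.

\emph{Step 3: $\rho_i^nu_i$ is bounded in $D_{2\rho_i}\setminus D_{3\rho_i/4}$.} If not, Lemma \ref{select}$(ii)$ with $r_i=\rho_i/8$ gives a bubble $(\zeta_i,\eps_i')$ with $D_{\eps'_i}(\zeta_i)\subset D_{3\rho_i}\setminus D_{\rho_i/2}$. Since $u_i(\zeta_i)\le C\eps_i^{-n}$, we have $\eps_i'\ge c\eps_i$. Then
\[
\int_{D_{\eps_i'}(\zeta_i)}u_i^p\ge c(\eps_i')^n\ge c'\eps_i^n,
\]
which contradicts \eqref{nomass}.

By Step 3, $f_i/v_i$ is bounded in $D_2\setminus D_{3/4}$. The Harnack inequality and interior estimates show that the $v_i$ are bounded and equicontinuous near $\partial D_1$. As $h\equiv0$, it follows that $v_i\to c_W\Gamma$ uniformly on $\partial D_1$. This contradicts \eqref{touch}.
\end{proof}

\begin{proposition}\label{supinf}
Let $B=D_r(\xi_0)$ have closure in $\Omega$, and let
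\[
M_i=\max_{\overline B}\,(r-\dH(\cdot,\xi_0))^{2n}u_i .
\]
Then $M_i\inf_Bu_i\le C$.
\end{proposition}

\begin{proof}
Suppose that $M_i\inf_Bu_i\to\infty$ along a subsequence. Since $\inf_Bu_i\le r^{-2n}M_i$, we have $M_i\to\infty$. Let the maximum be attained at $\zeta_i$, and put $s_i=\frac12(r-\dH(\zeta_i,\xi_0))$. Then $u_i\le4^nu_i(\zeta_i)$ in $D_{s_i}(\zeta_i)\subset B$, and $s_i^nu_i(\zeta_i)\ge cM_i\to\infty$. By Lemma \ref{select}$(i)$ we obtain a bubble, which we normalize. Its scale $\eps_i$ is comparable to $u_i(\zeta_i)^{-1/n}$. Proposition \ref{highest}, with radius $s_i/2$, gives
\[
\inf_Bu_i\le C\eps_i^ns_i^{-2n}\le C/M_i ,
\]
a contradiction.
\end{proof}

\begin{corollary}\label{simple}
For every normalized bubble there is a fixed $r_1\in(0,r_0)$ such that $u_i\le2\Lambda_i$ in $D_{r_1}(\eta_i)$ for large $i$.
\end{corollary}

\begin{proof}
Let $B$ be the ball of radius $r_0/2$ centered at $\lim\eta_i$. By \eqref{lower}, $\inf_Bu_i\ge c\eps_i^n$. Proposition \ref{supinf} then gives $M_i\le C\eps_i^{-n}$. So $u_i\le C\eps_i^{-n}$ in $D_{r_0/4}(\eta_i)$, and Proposition \ref{highest} applies.
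\end{proof}

\section{Construction of Blow Up Solutions}\label{s5}

Let $\cC_\beta$ be the space of continuous functions on $\Hn$ with $\|\phi\|_\beta=\sup\jx^\beta|\phi|<\infty$. Put
\[
\cN(\phi)=(U+\phi)_+^p-U^p-pU^{p-1}\phi .
\]

\begin{lemma}\label{linear}
Let $0\le\beta<2n$. Let $f$ be bounded with compact support, or let $\beta>0$ and $f\in\cC_{\beta+2}$. If $\int f\psi_k=0$ for all $k$, there is a unique $\phi=\cS f\in\cC_\beta$ such that
\[
\phi=\cG(pU^{p-1}\phi+f),\qquad\int U^{p-1}\psi_k\phi=0\quad\text{for all }k .
\]
Moreover $\|\phi\|_\beta\le C\|\cG f\|_\beta$, and $\phi$ is even in $z$ if $f$ is.
\end{lemma}

\begin{proof}
Let $K\phi=\cG(pU^{p-1}\phi)$. Since $U^{p-1}\le C\jx^{-4}$, estimate \eqref{pot} shows that $K$ maps $\cC_\beta$ into $\cC_{\beta'}$ for some $\beta'>\beta$. It also gives local H\"older bounds, so $K$ is compact on $\cC_\beta$.

If $\phi=K\phi$, iterating \eqref{pot} gives $\phi=O(\jx^{-2n})$, so $\phi$ has finite energy. Conversely, $K\psi_k=\psi_k$ by the maximum principle. By Theorem \ref{nondeg}, the kernel of $1-K$ is the span of the $\psi_k$. By Fubini's theorem, the range of $1-K$ lies in
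\[
\Big\{g\in\cC_\beta:\int U^{p-1}\psi_kg=0\text{ for all }k\Big\}.
\]
The index is zero, so the range equals this subspace, which is a complement of the kernel. Thus $1-K$ is invertible on it. It contains $\cG f$, because $\int pU^{p-1}\psi_k\,\cG f=\int f\psi_k$. Evenness follows from uniqueness.
\end{proof}

In the first construction we only need a local solution. This lets us move the obstructions $\int f\psi_k$ outside the domain.

\begin{proposition}\label{flat}
Let $a\ge0$ be smooth with $\ord_0a\ge2n$ and $\|a\|_{C^{2n+1}(D_2)}\le\gamma$. If $\gamma=\gamma(n)$ is small enough, then \eqref{eq} has a sequence of positive solutions in $D_{1/2}$ blowing up at $0$.
\end{proposition}

\begin{proof}
Let $R$ be large, $\ell=\log R$ and $|\sigma|\le\ell^2$. Put
\[
b(z,t)=R^{-2}a\big(z/R,(t+\sigma)/R^2\big),\qquad P=a_0^{(2n)}\ge0 .
\]
In $D_R$ we have, by \eqref{taylor},
\begin{equation}\label{b1}
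\begin{gathered}
0\le b\le C\gamma R^{-2n-2}(\|\xi\|+\ell)^{2n},\\
\big|R^{2n+2}b-P(z,t+\sigma)\big|\le C\gamma R^{-1}(\|\xi\|+\ell)^{2n+1}.
\end{gathered}
\end{equation}

\emph{Step 1: choice of $\sigma$.} We find $\sigma$ such that
\[
J(\sigma):=\int_{D_R}P(z,t+\sigma)\,U\partial_tU=0 .
\]
If $P$ does not depend on $t$, take $\sigma=0$. Otherwise, since $P\ge0$, its highest power of $t$ is a term $p_k(z)t^k$ with $k\ge2$ even, $p_k\ge0$ and $p_k\not\equiv 0$. The function $J$ is a polynomial in $\sigma$. The coefficient of $\sigma^j$ is the integral over $D_R$ of a function that is $O(\jx^{-Q-2j})$. So it is bounded for $j\ge1$ and is $O(\ell)$ for $j=0$. Since $U\partial_tU$ is odd in $t$, the coefficient of $\sigma^k$ vanishes, and that of $\sigma^{k-1}$ is $k\int_{D_R}p_k\,tU\partial_tU$. The latter has a negative limit as $R\to\infty$. Thus $J(\ell^2)<0<J(-\ell^2)$ for large $R$, and $J$ has a zero in between. With this $\sigma$, \eqref{b1} and the bound $|U\partial_tU|\le C\jx^{-4n-2}$ give
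\begin{equation}\label{b2}
\Big|\int_{D_R}bU\psi_{2n+1}\Big|\le C\gamma R^{-2n-2}.
\end{equation}

\emph{Step 2: the linear problem in $D_R$.} For a bounded function $f$ on $D_R$, extended by zero, put
\[
[f]=\big\|\cG|f|\big\|_0+\sum_kR^{e_k}\Big|\int f\psi_k\Big| .
\]
On $D_{2R}\setminus D_R$ the $\psi_k$ are orthogonal, and $\int\psi_k^2$ is comparable to $R^{2-2n-2e_k}$. So there are constants $c_k$, linear in $f$, with $|c_k|\le CR^{2n-2+2e_k}|\int f\psi_k|$, such that
\[
\tilde f=f-\sum_kc_k\psi_k\one_{D_{2R}\setminus D_R}
\]
is orthogonal to every $\psi_k$. Since $\cG(|\psi_k|\one_{D_{2R}\setminus D_R})\le CR^{2-2n-e_k}$, Lemma \ref{linear} with $\beta=0$ gives
\[
\|\cS\tilde f\|_0\le C[f],
\]
with $C$ independent of $R$.

\emph{Step 3: the fixed point.} We claim that, with all functions restricted to $D_R$,
\begin{equation}\label{b3}
[bU]\le C\gamma R^{-2n},\qquad[b\phi]\le C\gamma\|\phi\|_0,\qquad[U^{p-2}\phi]\le CR^{2n}\|\phi\|_0 .
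\end{equation}
For the first bound, use \eqref{b2} when $e_k=2$. For the other terms, integrate
\[
bU\le C\gamma R^{-2n-2}\big(1+\ell^{2n}\jx^{-2n}\big),
\]
using $\cG\one_{D_R}\le CR^2$ and $\cG(\langle\cdot\rangle^{-1}\one_{D_R})\le CR$. For the second bound, integrate $b\le C\gamma R^{-3}(\|\xi\|+\ell)$. For the third, use $U^{p-2}\le CR^{2n}\jx^{-4}$ with \eqref{pot}, and
\[
\int_{D_R}U^{p-2}|\psi_k|\le C\int_{D_R}\jx^{-4-e_k}\le CR^{2n-e_k}.
\]

Consider the ball $\|\phi\|_0\le\theta R^{-2n}$ in $\cC_0$. If $\theta$ is small, then $|\phi|\le U/2$ in $D_R$ on this ball, and there
\[
|\cN(\phi_1)-\cN(\phi_2)|\le C\theta R^{-2n}U^{p-2}|\phi_1-\phi_2| .
\]
Let $g(\phi)=(bU+b\phi+\cN(\phi))\one_{D_R}$. By \eqref{b3}, the map $\phi\mapsto\cS\widetilde{g(\phi)}$ has Lipschitz constant at most $C(\gamma+\theta)$, and it sends $0$ to a function of norm at most $C\gamma R^{-2n}$. Choose $\theta$ small and then $\gamma$ small, both independently of $R$. The map is then a contraction of the ball.

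For the fixed point $\phi$, the function $v=U+\phi\ge U/2$ solves $-\Lap v=bv+v^p$ in $D_R$, and is smooth there by interior regularity. So $u(z,t)=R^nv(Rz,R^2t-\sigma)$ is a positive solution of \eqref{eq} in $D_{1/2}$. Finally, $u(0,\sigma/R^2)\to\infty$ and $\sigma/R^2\to0$ as $R\to\infty$.
\end{proof}

For the second construction let $n\ge7$ and $m=(\kappa+2)/2$. Thus $m\in\{2,4\}$ and $n\ge m+3$. Let $\Pi$ be given by Proposition \ref{poly}$(ii)$, and put $F(\lambda)=\cL(\Pi(\lambda^2|z|^2))$. Then $F(1)<0$. Since $\Pi$ is monic, $F(\lambda_1)>0$ for some $\lambda_1>1$.

Fix a cut-off function $0\le\chi\le1$ in $C_c^\infty(-2,2)$, equal to $1$ on $[-1,1]$. Put
\[
t_j=2^{-j},\qquad\eps_j=2^{-j^2},\qquad\chi_j(t)=\chi\big(2^{j+3}(t-t_j)\big).
\]
The $\chi_j$ have disjoint supports. For a small constant $\gamma>0$, define
\begin{equation}\label{defa}
a=\gamma\chi(\|\xi\|)\Big\{|z|^{2m}+\sum_{j\ge1}\chi_j(t)\Big[\eps_j^{2m}\,\Pi\Big(\frac{|z|^2}{\eps_j^2}\Big)-|z|^{2m}+\eps_j^{2m-\frac72}(t-t_j)^2\Big]\Big\}.
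\end{equation}
This function is nonnegative, because $\Pi\ge0$ and $0\le\chi_j\le1$. The $j$th summand has $C^k(D_2)$ norm $O(2^{jk}\eps_j^{1/2})$ and vanishes near $\{t=0\}$. Hence $a\in C_c^\infty(\Hn)$, and its Taylor series at $0$ is $\gamma|z|^{2m}$.

\begin{proposition}\label{glued}
Let $w\ge0$ be smooth, even in $z$ and supported in $D_5\setminus D_4$; we allow $w\equiv0$. If $\gamma$ is small enough, depending only on $n$, then for large $j$ there are positive functions $u_j$ on $\Hn$ and points $\zeta_j\to0$ such that
\[
u_j=\cG\big(au_j+u_j^p+\eps_j^{n-1/4}w\big),\qquad u_j(\zeta_j)\ge c\,\eps_j^{-n}.
\]
\end{proposition}

\begin{proof}
Write $\eps=\eps_j$, $\beta=n+\frac12$ and $R=2^{-j}/\eps=\eps^{-1+1/j}$. For $(\lambda,\sigma)\in[1,\lambda_1]\times[-1,1]$ put $\mu=\lambda\eps$, $\zeta=(0,t_j+\eps^2\sigma)$, and
\[
b(\xi)=\mu^2a(\zeta\circ\delta_\mu\xi),\qquad f(\xi)=\mu^{n+2}\eps^{n-1/4}w(\zeta\circ\delta_\mu\xi).
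\]
For large $j$, the function $b$ coincides in $D_R$ with the polynomial
\[
b_0=\gamma\lambda^2\eps^{2m+2}\big[\Pi(\lambda^2|z|^2)+\eps^{1/2}(\sigma+\lambda^2t)^2\big]=O\big(\eps^{2m+2}\jx^{2m}\big).
\]
Everywhere we have $b\le C\gamma\mu^2$, and $b$ is supported in $D_{3/\mu}$. Hence $b\le C\gamma\jx^{-2}$. The function $f$ is supported where $\|\xi\|$ is comparable to $1/\eps$. Since $n\ge m+3$, for large $j$ we get
\begin{equation}\label{g0}
\|bU\|_{\beta+2}+\|f\|_{\beta+2}\le C\big(\eps^{2m+2}+\eps^{n-1/2}+\eps^2R^{5/2-n}+\eps^{n-3/4}\big)\le C\eps^{m+2}.
\end{equation}

\emph{Step 1: the projected problem.} For $\phi\in\cC_\beta$ even in $z$, let
\[
g(\phi)=b(U+\phi)_++\cN(\phi)+f,\qquad c_k(\phi)=\frac{\int g(\phi)\psi_k}{\int U^{p-1}\psi_k^2}.
\]
By parity, $c_1=\dots=c_{2n}=0$. Since $p\le2$, we have
\[
|\cN'(\phi)|\le p|\phi|^{p-1}\le p\|\phi\|_\beta^{2/n}\jx^{-2},\qquad |\cN(\phi)|\le CU^{p-2}\phi^2 .
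\]
So on the ball $\|\phi\|_\beta\le C_1\eps^{m+2}$, the map $g$ into $\cC_{\beta+2}$ has Lipschitz constant at most $C\gamma+o(1)$. Fix $\gamma$ small and $C_1$ large. By \eqref{pot}, \eqref{g0} and Lemma \ref{linear}, the map
\[
\phi\mapsto\cS\Big(g(\phi)-\sum_kc_k(\phi)U^{p-1}\psi_k\Big)
\]
is a contraction of the even functions in this ball for large $j$. Its fixed point $\phi$ depends continuously on $(\lambda,\sigma)$.

\emph{Step 2: the two remaining multipliers.} We have $|\psi_k|\le CU$ and $2\beta+2>Q$. Hence
\[
\int bU|\phi|+\int U^{p-1}\phi^2\le C\eps^{2m+4},\qquad\int fU\le C\eps^{2n-1/4},
\]
\[
\int_{\Hn\setminus D_R}(b+b_0)U^2\le C\eps^2R^{2-2n}+C\eps^{2m+2}R^{2m+2-2n}\le\eps^{2n-o(1)} .
\]
It follows that $\int g(\phi)\psi_k=\int b_0U\psi_k+O(\eps^{2m+3})$. Integration by parts gives $\int b_0U\psi_0=-\cL(b_0)$ and $\int b_0U\partial_tU=-\frac12\int(\partial_tb_0)U^2$. Therefore
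\begin{align*}
\int g(\phi)\psi_0&=-\gamma\lambda^2\eps^{2m+2}\big(F(\lambda)+O(\eps^{1/2})\big),\\
\int g(\phi)\psi_{2n+1}&=-\gamma\lambda^4\eps^{2m+5/2}\Big(\sigma\int U^2+O(\eps^{1/2})\Big),
\end{align*}
uniformly in $(\lambda,\sigma)$. For large $j$, the first expression has opposite signs on the sides $\lambda=1$ and $\lambda=\lambda_1$. The second has opposite signs on the sides $\sigma=\pm1$. By the Poincar\'e--Miranda theorem, both vanish at some $(\lambda,\sigma)$.

For these parameters, $v=U+\phi$ satisfies $v=\cG(bv_++v_+^p+f)$. Also $v(0)\ge U(0)/2$, so $v>0$ everywhere. Take $\zeta_j=\zeta$ and $u_j(\xi)=\mu^{-n}v(\delta_{1/\mu}(\zeta^{-1}\circ\xi))$.
\end{proof}

\section{Proof of the Main Theorems}\label{s6}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm4}]
For Theorem \ref{thm1} it suffices, by interior estimates, to bound $u$ in $D_{3/2}$. If no uniform bound holds, there are sequences $a_i,u_i$ satisfying (H1) in $\Omega=D_2$, and points $\xi_i\in D_{3/2}$ with $u_i(\xi_i)\to\infty$. If Theorem \ref{thm4} fails, we have such sequences with $\xi_i\to\bar\xi$ in a small ball $\Omega$, satisfying (H1) or (H2).

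In either case, Lemma \ref{select}$(ii)$ with $r_i\to0$ slowly gives a bubble, which we normalize and translate to the origin. By Corollary \ref{simple}, $u_i\le2\Lambda_i$ in $D_{r_1}$. Interior estimates then bound $u_i$ by $C\eps_i^n$ in $C^1$ near $\partial D_{r_1/2}$. So \eqref{poho} gives
\[
|I_i(r_1/2)|\le C\eps_i^{2n},
\]
which contradicts Lemma \ref{sign}.

If $\ord_{\bar\xi}a\le\kappa$, the estimate of Theorem \ref{thm1} applies near $\bar\xi$ after a translation and a dilation. Since finite orders are even, the last assertion of Theorem \ref{thm1} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
For $(i)$, apply Proposition \ref{flat} to $r^2a(\bar\xi\circ\delta_r\cdot)$ with $r$ small, and scale back.

For $(ii)$, take $a$ as in \eqref{defa}. Proposition \ref{glued} with $w\equiv0$ gives positive entire solutions that blow up at $0$; they are smooth by interior regularity. With $w\not\equiv0$ it gives functions $\tilde u_j$ that solve \eqref{eq} in $D_3$ and satisfy $\tilde u_j\ge\eps_j^{n-1/4}\cG w$. Hence
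\[
\sup_{D_1}\tilde u_j\cdot\inf_{D_2}\tilde u_j\ge c\,\eps_j^{-1/4}\to\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Part $(i)$ follows from Proposition \ref{supinf} under (H3), with $\Omega=D_3$ and $B=D_2$.

For $(ii)$, suppose that entire solutions $u_i$ blow up at a point, which we may take to be $0$. Theorem \ref{thm1} gives $\ord_0a\ge2n$. Choose a normalized bubble with $\eta_i\to0$, and translate by $\eta_i$. The translated potentials $a_i$ converge to $a$, and $u_i\le2\Lambda_i$ in $D_{r_1}$ by Corollary \ref{simple}. Along a subsequence,
\[
\eps_i^{-n}u_i\to G=c_U\Gamma+h\quad\text{in }C^1_{\rm loc}(D_{r_1}\setminus\{0\}),\qquad G\le C\Gamma,\qquad-\Lap h=aG\ \text{ in }D_{r_1}.
\]
Since $a=O(\|\xi\|^{2n})$, the function $aG$ is bounded, and so $h$ is continuous. On $D_2\setminus D_{1/2}$, the functions $r^{-2n}a\circ\delta_r$ and $r^{2n}G\circ\delta_r$ are bounded in $C^1$ as $r\to0$. So $\Lap(h\circ\delta_r)\to0$ in $C^1$ there. By the Schauder estimates, $h\circ\delta_r\to h(0)$ in $C^1$ near $\partial D_1$.

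We claim that $h(0)>0$. The maximum principle on expanding balls gives $u_i\ge\cG(a_iu_i+u_i^p)$ on $\Hn$. In particular, $u_i\ge c\eps_i^n\Gamma$ outside $D_{\eps_i}$. Choose a closed ball $B'$, not containing $0$, on which $a>0$. Passing to the limit, we get $G\ge c_U\Gamma+c\,\cG\one_{B'}$, which proves the claim.

For each small fixed $r$, identity \eqref{poho} gives
\[
\lim_{i\to\infty}\eps_i^{-2n}I_i(r)=\cB(r,G)+O(r^2).
\]
By Lemma \ref{mass}, the right side tends to $-nc_Uh(0)<0$ as $r\to0$. If $\rho_i\to0$ slowly enough, then $\rho_i/\eps_i\to\infty$ and $\eps_i^{-2n}I_i(\rho_i)\to-nc_Uh(0)$. This contradicts Lemma \ref{sign}.
\end{proof}

\begin{remark}\label{rem:jet}
The proof of Theorem \ref{thm4} also applies to $a=\gamma|z|^d$ for every even $d\le2n-2$. Let $\eta_i=(z_i,t_i)$ be the center of a bubble. If $|z_i|=O(\eps_i)$, move the center to $(0,t_i)$; then $P_\infty$ in Lemma \ref{sign} is homogeneous. If $|z_i|/\eps_i\to\infty$, then $P_\infty$ is constant. In both cases Lemma \ref{sign} holds, so this potential has no blow-up point. For $n\ge7$ and $d=\kappa+2$, it has the same Taylor series at $0$ as \eqref{defa}, for which $0$ is a blow-up point.
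\end{remark}

\begin{thebibliography}{99}

\bibitem{APH} C. Afeltra, A. Pinamonti, P. T. Ho, Compactness in dimension five and equivariant noncompactness for the CR Yamabe problem, arXiv:2603.12157.

\bibitem{Bony} J.-M. Bony, Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es, Ann. Inst. Fourier 19 (1969), 277--304.

\bibitem{B} S. Brendle, Blow-up phenomena for the Yamabe equation, J. Amer. Math. Soc. 21 (2008), 951--979.

\bibitem{BM} S. Brendle, F. C. Marques, Blow-up phenomena for the Yamabe equation II, J. Differential Geom. 81 (2009), 225--250.

\bibitem{CLMR} G. Catino, Y. Y. Li, D. D. Monticelli, A. Roncoroni, A Liouville theorem in the Heisenberg group, arXiv preprint (2023).

\bibitem{CGL} G. Citti, N. Garofalo, E. Lanconelli, Harnack's inequality for sum of squares of vector fields plus a potential, Amer. J. Math. 115 (1993), 699--734.

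\bibitem{Druet} O. Druet, Compactness for Yamabe metrics in low dimensions, Int. Math. Res. Not. (2004), 1143--1191.

\bibitem{FS} G. B. Folland, E. M. Stein, Estimates for the $\bar\partial_b$ complex and analysis on the Heisenberg group, Comm. Pure Appl. Math. 27 (1974), 429--522.

\bibitem{GL} N. Garofalo, E. Lanconelli, Existence and nonexistence results for semilinear equations on the Heisenberg group, Indiana Univ. Math. J. 41 (1992), 71--98.

\bibitem{GLM} L. Gong, Y. Y. Li, A. Matos, On the sharp vanishing order of the Weyl tensor at a blow-up point for the Yamabe equation in all dimensions, arXiv:2611.33646.

\bibitem{JL} D. Jerison, J. M. Lee, Extremals for the Sobolev inequality on the Heisenberg group and the CR Yamabe problem, J. Amer. Math. Soc. 1 (1988), 1--13.

\bibitem{KMS} M. A. Khuri, F. C. Marques, R. M. Schoen, A compactness theorem for the Yamabe problem, J. Differential Geom. 81 (2009), 143--196.

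\bibitem{Li} J. Li, Classification of positive entire solutions of the CR Yamabe equation on the Heisenberg group, arXiv:2608.10642.

\bibitem{LiZhang} Y. Y. Li, L. Zhang, Compactness of solutions to the Yamabe problem II, Calc. Var. Partial Differential Equations 24 (2005), 185--237.

\bibitem{LiZhu} Y. Y. Li, M. Zhu, Yamabe type equations on three dimensional Riemannian manifolds, Commun. Contemp. Math. 1 (1999), 1--50.

\bibitem{MU} A. Malchiodi, F. Uguzzoni, A perturbation result for the Webster scalar curvature problem on the CR sphere, J. Math. Pures Appl. 81 (2002), 983--997.

\bibitem{Marques1} F. C. Marques, A priori estimates for the Yamabe problem in the non-locally conformally flat case, J. Differential Geom. 71 (2005), 315--346.

\bibitem{Marques2} F. C. Marques, Blow-up examples for the Yamabe problem, Calc. Var. Partial Differential Equations 36 (2009), 377--397.

\bibitem{NPX} M. Niu, Z. Peng, J. Xiong, Compactness of solutions to nonlocal elliptic equations, J. Funct. Anal. 275 (2018), 2333--2372.

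\bibitem{NTZ} M. Niu, Z. Tang, N. Zhou, Compactness of solutions to higher order elliptic equations, arXiv:2108.11615.

\bibitem{QTW} J. Qiang, Z. Tang, H. Wang, The CR Nirenberg problem, Part I: Blow-up analysis and compactness, arXiv:2610.14797.

\bibitem{QTZZ} J. Qiang, Z. Tang, Y. Zhang, N. Zhou, Compactness of solutions to sub-elliptic equations with potential on the Heisenberg group, arXiv:2604.07251.

\bibitem{Schoen} R. Schoen, On the number of constant scalar curvature metrics in a conformal class, in: Differential Geometry, Pitman Monogr. Surveys Pure Appl. Math. 52, Longman, 1991, 311--320.

\end{thebibliography}

\end{document}
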